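# Exact spin relaxation in the polarized bands of the Quantum Random Energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-ergodic extended phase of the quantum random energy model was identified by the prediction that the spin correlators of deep classical states decay on a time that scales as a power of the Hilbert space volume. We prove that such slow decay holds for the states polarized along the transverse field $\Gamma$, at any field and any energy density $0<|\epsilon|<\Gamma$. We obtain the full time dependence of the correlators, including the prefactors of the rates. There are two regimes, separated by a sharp transition. In the first the magnetization is conserved on the relaxation time scale and the correlators are given by Bessel functions. In the second, which includes all fields $\Gamma\le1/2$, the state leaks into deep classical configurations and the decay is exponential, contrary to earlier expectations. The entire quantum paramagnet belongs to the first regime. It behaves as a glass, with a log-normal spectrum of exponentially long relaxation times.

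---

A glass differs from an ordinary disordered phase by the time that it needs to forget its initial state. In mean field glasses this time grows exponentially with the number of spins. For a quantum glass isolated from the environment such times are hard to compute. They are set by exponentially small matrix elements and rare resonances, so an approximation that is accurate in powers of the inverse size may miss them entirely.

The simplest model in which the question can be posed is the random energy model [1] in a transverse field (qREM). Its thermodynamics consists of two classical phases and a quantum paramagnet [2,3], and it was argued to have a mobility edge [4]. Faoro, Feigel'man and Ioffe [5] mapped its deep classical states at small field onto the Rosenzweig-Porter model. They predicted a non-ergodic extended phase in which the spin correlator relaxes on a time that is a non-trivial power of the Hilbert space volume. This picture was developed in [6-8] by diagrammatic, cavity and numerical methods. The rigorous results known to us concern the free energy [3,9], the states near the edge of the spectrum [9] and the dynamics with a thermal bath [10]. They do not give the time dependence of the spin correlators of the closed system.

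In this work we compute this dependence for the second family of states of the model, those polarized along the field. We make no uncontrolled approximation and put no restriction on the field. We find that these states also have exponentially long memory. Because they dominate the quantum paramagnet, the glassy dynamics found in [5] for the classical phases extends to the phase in which no glass was expected.

The polarized states were discussed previously in [4-6]. These works describe a degenerate level of the transverse field as being split by the random potential projected onto it. The closest work, by Smelyanskiy et al. [6], gives the width and the shift of the resulting band. It argues that the band is described by a Gaussian random matrix and conserves the magnetization at all fields of order one. We prove the projected description in one part of the phase diagram and show that it fails in the other, where the true decay rate is exponentially larger and the magnetization is lost. Manai and Warzel [9] located the polarized bands that lie below the classical spectrum, with an accuracy that is a power of the number of spins. Here the bands may be embedded in the classical spectrum, and they are resolved on the scale of their exponentially small width.

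### Model and dynamics of the polarized bands.

The Hamiltonian of $n$ spins is

$$H=T+V,\qquad T=-\Gamma\sum_{i=1}^n\sigma_i^x,\qquad \rho(v)=\frac{e^{-v^2/n}}{\sqrt{\pi n}} .\tag{1}$$

The potential is diagonal in the basis of the $N=2^n$ classical configurations $|a\rangle$. Its values $V_a$ are independent and have the density $\rho$. We denote the disorder average by $\mathbb E$.

The polarized product states are labelled by $x\in\{0,1\}^n$. They satisfy $\sigma_i^x|x\rangle=(-1)^{x_i}|x\rangle$ and $\langle a|x\rangle=N^{-1/2}(-1)^{a\cdot x}$. A state with $|x|=k$ has the magnetization $m=1-2k/n$ and the energy $E_k=-n\epsilon$, where $\epsilon=\Gamma m$. Let $P=P_k$ be the projector onto this level and $M=\binom nk$ its degeneracy. Then

$$p\equiv\langle a|P|a\rangle=\frac MN=e^{-n\phi(m)+O(\ln n)},\qquad \phi(m)=\frac12\ln(1-m^2)+\frac m2\ln\frac{1+m}{1-m}.$$

We take $n\to\infty$ at fixed $\Gamma>0$, with $m$ tending to a limit in $(0,1)$. Positive energies follow by symmetry.

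Two rates control the dynamics:

$$w=\sqrt{\frac{np}{2}},\qquad \gamma=\sqrt\pi\,\epsilon^2n^{3/2}\,e^{2\Gamma^2-1}\,e^{-n\epsilon^2},\qquad \omega\equiv w+\gamma .\tag{2}$$

The first is the width of the projected potential $PVP$ [5,6]. The second can be read as the golden rule rate of decay into the deep configurations that resonate with the level. Their classical energy is close to

$$\xi_*=E_k+\left(\tfrac12-\Gamma^2\right)\frac n{E_k},$$

and $\gamma=\pi E_k^2\rho(\xi_*)(1+o(1))$. We denote by $A$ the set of configurations with $|V_a-\xi_*|\le\Gamma/2$.

We speak of the *band regime* if $\gamma/w\to0$, and of the *leaking regime* if $\gamma/(\sqrt n\,w)\to\infty$. We also need the functions

$$f_l(u)=\frac{(l+1)J_{l+1}(2u)}{u},\qquad l=0,1,\dots$$

Theorems 1 and 2 hold for every $x$ with $|x|=k$, uniformly in $0\le t\le L/\omega$, where $L$ is an arbitrary constant.

**Theorem 1 (wave function).** *There are non-random energies $\tilde E_k=E_k+n/(2E_k)+o(1)$ such that, for any ratio of $\gamma$ to $w$,*

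$$\mathbb E\langle x|e^{-iHt}|x\rangle=e^{-i\tilde E_kt-\gamma t}\,\frac{J_1(2wt)}{wt}+o(1).\tag{3}$$

*In the band regime*

$$\mathbb E\big\|e^{-iHt}|x\rangle-e^{-i(\tilde E_k+PVP)t}|x\rangle\big\|^2\to0 .\tag{4}$$

*In the leaking regime*

$$\mathbb E\big\|1_{A^c}\big(e^{-iHt}-e^{-i\tilde E_kt-\gamma t}\big)|x\rangle\big\|^2\to0 .\tag{5}$$

Equation (5) says that all the weight lost by the initial state is found on the resonant classical configurations.

We define the spin-spin correlators by $C^\alpha(t)=n^{-1}\sum_i\mathbb E\langle x|\sigma_i^\alpha(t)\sigma_i^\alpha(0)|x\rangle$. Let $w_\pm$ and $\gamma_\pm$ be the rates of the levels $k\pm1$, and let $\Omega_\pm=\tilde E_k-\tilde E_{k\pm1}=\mp2\Gamma+o(1)$.

**Theorem 2 (correlators).** *Up to terms $o(1)$, in the band regime*

$$C^x(t)=m^2+(1-m^2)f_0(wt)^2,\tag{6}$$

$$C^z(t)=\sum_\pm\frac{1\pm m}2\,e^{i\Omega_\pm t}\sum_{l\ge0}\lambda^lf_l(wt)f_l(w_\pm t),\qquad\lambda=\frac{\sqrt{1-m^2}}2,\tag{7}$$

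*and the average magnetization stays equal to $m$. In the leaking regime*

$$C^x(t)=e^{-2\gamma t},\qquad C^z(t)=\sum_\pm\frac{1\pm m}2\,e^{i\Omega_\pm t-(\gamma+\gamma_\pm)t},\tag{8}$$

*and the average magnetization is $me^{-2\gamma t}$.*

Thus the spins precess coherently up to the time

$$\frac1\omega=e^{n\theta_x+O(\ln n)},\qquad\theta_x=\min\left\{\epsilon^2,\ \tfrac12\phi(\epsilon/\Gamma)\right\}.\tag{9}$$

The exponent $\theta_x$ is at most one third of the exponent $\epsilon^2+\phi(\epsilon/\Gamma)$ predicted in [5] for a deep classical state of the same energy. The terms with $l\ge1$ in (7) appear because adjacent bands are split by the same potential. They would be absent if the bands were independent random matrices.

The transition between the regimes is at $\phi(m)=2\Gamma^2m^2$. The ratio $\phi(m)/m^2$ increases from $1/2$ to $\ln2$, which gives the following phase diagram.

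| Field | Dynamics |
|---|---|
| $\Gamma\le1/2$ | leaking at all $0<m<1$ |
| $1/2<\Gamma<\sqrt{(\ln2)/2}\approx0.589$ | band at small $m$, leaking at large $m$ |
| $\Gamma\ge\sqrt{(\ln2)/2}$ | band at all $0<m<1$ |

We now turn to the Gibbs state $\varrho=e^{-\beta H}/\mathrm{Tr}\,e^{-\beta H}$ in the quantum paramagnet, that is for [2,3]

$$\ln\cosh\beta\Gamma>\max_{|u|\le\sqrt{\ln2}}(\beta u-u^2).\tag{10}$$

We consider the correlator averaged over times of order $\tau$,

$$\bar C(\tau)=\int_0^\infty\frac{dt}{\tau}\,e^{-t/\tau}\,\frac1n\sum_i\mathrm{Re}\,\mathbb E\,\mathrm{Tr}\,\varrho\,\sigma_i^x(t)\sigma_i^x(0).$$

**Theorem 3 (quantum paramagnet).** *Assume (10) with $0<\beta<\infty$, and put $m=\tanh\beta\Gamma$. For every real $y$,*

$$\bar C(\tau)\to m^2+\frac{1-m^2}2\,\mathrm{erfc}\frac y{\sqrt2}\qquad\text{at}\qquad\ln\tau=\frac{n\phi(m)}2+\frac{\beta\Gamma\sqrt n}{2\cosh\beta\Gamma}\,y .\tag{11}$$

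Each spin therefore remembers its orientation along the field for a time $N^{\phi(m)/(2\ln2)+o(1)}$. The thermal relaxation is not described by a single time. It is spread over a range of $\ln\tau$ of width $\sqrt n$.

### Conclusions

We have derived the spin correlators of the polarized states of the qREM on the exponentially long time at which they decay. If a glass is identified, as in [5], by a relaxation time that is a power of the Hilbert space volume, then the whole quantum paramagnet at non-zero temperature is a glass. At small fields the polarized bands are not isolated. They decay into the classical states faster than they mix internally.

This decay is a quantum search whose result can be checked classically. By (5), a measurement at time $t$ returns a configuration of energy $\xi_*\pm\Gamma/2$ with probability $1-e^{-2\gamma t}+o(1)$. However, the time $1/\gamma$ has the same exponent as random sampling, so there is no exponential speedup.

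Several questions are not settled here. We do not treat the dynamics that starts from a deep classical state, and so we neither prove nor disprove the exponents proposed for it in [5]. Our errors are $o(1)$, which does not resolve exponentially small long time limits. In the narrow crossover window where $\gamma$ lies between $w$ and $\sqrt n\,w$ we obtain only the amplitude (3).

## Details of the computation.

The proof removes the deep configurations, solves the remaining problem by concentration inequalities, and then restores them by an exact average over one site at a time. The projection used in Lemma 1 is adapted from [9]. The single-site average in Lemma 3 is that of the coherent potential approximation [11], with the error now bounded.

### Separation of the deep configurations

Let $\epsilon_\infty$ be the limit of $\epsilon$. Put $v_0=(\epsilon_\infty-\delta)n$ and $q=\mathrm{Prob}(|V_a|>v_0)$. The number $\mu=p+\gamma$ is exponentially small, and $q/\gamma\le e^{(2\epsilon\delta+o(1))n}$. We can therefore fix $\delta>0$ so small that, for large $n$,

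$$q\le\gamma\,\mu^{-1/20}.\tag{12}$$

We generate the potential in two steps. First we draw independent $U_a$ from $\rho$ conditioned on $|U_a|\le v_0$. Then we put each configuration into the deep set $D$ independently with probability $q$. For $a\notin D$ we set $V_a=U_a$, and for $a\in D$ we draw $V_a$ from the tail $|v|>v_0$. We write

$$W=V-U,\qquad H_0=T+U,\qquad G=(H-z)^{-1},\qquad\eta=\mathrm{Im}\,z .$$

The average over $W$ at fixed $U$ is $\mathbb E_W$. Constants $C$ do not depend on $n$, and $X\lesssim Y$ means $X\le n^CY$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms. All resolvents are symmetric matrices.

The law of $(U,W)$ is invariant under spin flips and permutations of spins, and both commute with $T$. Hence the average of any covariant operator is diagonal in $x$ and depends only on $|x|$. Similarly, the average of a covariant quantity attached to a configuration $a$ does not depend on $a$. We refer to these facts as *symmetry*.

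The deep configurations enter through two functions,

$$r(u,\xi)=\int_{|v|>v_0}\rho(v)\frac{v-u}{v-\xi}\,dv,\qquad s(u,\xi)=\int_{|v|>v_0}\rho(v)\left[v-u-\frac{(v-u)^2}{v-\xi}\right]dv .$$

For $|u|\le v_0$ and $j\le2$, the function $\rho(v)(v-u)^j$ and its first two derivatives are $\lesssim q$ on the tail, both uniformly and in $L^1$. A Cauchy integral of such a function diverges at most logarithmically, so

$$|r|,\,|s|\lesssim q\qquad\text{for }\mathrm{Im}\,\xi\ge e^{-n}.\tag{13}$$

For $|\xi-E_k|\le C$ the pole is far from $\pm v_0$, and the integrals are smooth up to the real axis:

$$|\partial_\xi s|,\,|\partial_us|\lesssim q,\qquad\mathrm{Im}\,s=-\pi(\mathrm{Re}\,\xi-u)^2\rho(\mathrm{Re}\,\xi)+O(n^Cq\,\mathrm{Im}\,\xi).\tag{14}$$

### Green function of the shallow potential

With $Q=1-P$ we define

$$R=Q(QH_0Q-z)^{-1}Q,\qquad\Phi=P(1-UR),\qquad F=PUP-PURUP .$$

Direct multiplication gives

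$$\Phi(H_0-z)=(E_k+F-z)P,\qquad R(H_0-z)=1-\Phi^T .\tag{15}$$

We also put $d=(U-z)^{-1}$ and $\xi_a=U_a-1/R_{aa}$. Below $z$ always lies in the disc $|z-E_k-n/(2E_k)|\le\Gamma$, so that $|d_a|$ is of order $1/n$.

**Lemma 1.** *Outside an event whose probability is smaller than any $e^{-Cn}$, for all $z$ in the disc and all $a$,*

$$\|R\|\le C,\qquad\|RUP\|\le Cn^{-1/4},\qquad\Big\|F-\frac n{2E_k}P\Big\|\le Cn^{-1/4},\tag{16}$$

$$\|(R-d)|a\rangle\|\le Cn^{-3/2},\qquad\xi_a=z+\Gamma^2\sum_{b\sim a}d_b+O(n^{-1/2}).\tag{17}$$

*The sum runs over the $n$ neighbours of $a$.*

*Proof.* Let $P_0$ project onto $|T|>n^{3/4}$, and let $Q_0=1-P_0$. Then $p_0=\langle a|P_0|a\rangle\le2e^{-\sqrt n/2\Gamma^2}$.

We use the matrix Hoeffding inequality [12]. For independent centred Hermitian $N\times N$ matrices with $X_a^2\le B_a^2$, where the $B_a$ are non-random, it gives

$$\mathrm{Prob}\Big(\Big\|\sum X_a\Big\|\ge u\Big)\le2N\exp\Big(-u^2\Big/8\Big\|\sum B_a^2\Big\|\Big).$$

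Take $X_a=(U_a^j-\mathbb EU_a^j)P_0|a\rangle\langle a|P_0$ with $j=1,2,4$. Then $\|\sum B_a^2\|\le Cn^8p_0$. Outside an event of the stated probability we thus have $\|P_0(U^j-\mathbb EU_a^j)P_0\|\le p_0^{1/4}$. In particular $\|UP_0\|\le\sqrt n$ and $\|U^2P_0\|\le n$.

Since $\|Q_0H_0Q_0\|\le v_0+n^{3/4}$, the resolvent $R_0=Q_0(Q_0H_0Q_0-z)^{-1}Q_0$ has norm at most $C/n$. Also $\|Q_0H_0Q_0UP_0\|\le Cn^{5/4}$. The identity $R_0=(R_0H_0Q_0-Q_0)/z$ then gives $P_0UR_0UP_0=-(n/2z)P_0+O(n^{-1/4})$. Therefore

$$\Lambda\equiv P_0(H_0-z-UR_0U)P_0=P_0\Big(T-z+\frac n{2E_k}\Big)P_0+O(n^{-1/4}).$$

Put $P_1=P_0-P$. The levels of $T$ are spaced by $2\Gamma$, so $\Lambda_1=P_1\Lambda P_1$ has a bounded inverse on the range of $P_1$. Moreover $\|P_1\Lambda P\|\le Cn^{-1/4}$. Block inversion gives

$$R=R_0+(1-R_0U)P_1\Lambda_1^{-1}P_1(1-UR_0),$$

$$RUP=R_0UP+(1-R_0U)P_1\Lambda_1^{-1}P_1\Lambda P,$$

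$$(E_k+F-z)P=P\Lambda P-P\Lambda P_1\Lambda_1^{-1}P_1\Lambda P .$$

These formulas imply (16).

To prove (17), put $\chi=\sum_{j=0}^4(-dT)^jd|a\rangle$, so that $(H_0-z)\chi=|a\rangle-(-Td)^5|a\rangle$. The hopping between the spheres of radii $j$ and $j+1$ around $a$ has norm at most $\Gamma\sqrt{(j+1)n}$. Each factor $dT$ or $Td$ therefore contributes $O(n^{-1/2})$. The vector $\chi$ occupies polynomially many configurations, so $\|P\chi\|\lesssim\sqrt p$. Applying $R$ and using (15), we get $R|a\rangle=\chi+O(n^{-5/2})$. This gives the first bound in (17), and also

$$R_{aa}=d_a+\Gamma^2d_a^2\sum_{b\sim a}d_b+O(n^{-5/2}).$$

Inverting the last relation gives the second bound. ∎

From now on $\eta\ge e^{-n}$. All the quantities that we average, and their derivatives, are then bounded by $e^{Cn}$ for every realization. The exceptional event of Lemma 1 is negligible, and we use (16) and (17) inside averages without further comment. In particular,

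$$\|R|a\rangle\|\le C/n,\qquad|R_{aa}|\ge1/(Cn),\qquad\xi_a=E_k+O(1),\qquad\eta\le\mathrm{Im}\,\xi_a\le C\eta .$$

The last bound follows from $\mathrm{Im}\,\xi_a=\eta\|R|a\rangle\|^2/|R_{aa}|^2$.

### Effective Hamiltonian of the band

Let $S$ be the diagonal matrix with entries $S_a=s(U_a,\xi_a)$. Put $h_a=\Phi|a\rangle$ and $e_a=P|a\rangle$.

**Lemma 2.** *We have $\mathbb E\|h_a-e_a\|^4\le Cp^2/n^2$. Further, there is a non-random $\tilde E=E_k+n/(2E_k)+o(1)$ such that, for $z=\tilde E+\omega\zeta$ with any fixed $\zeta$ in the upper half plane,*

$$E_kP+F+\Phi S\Phi^T=(\tilde E-i\gamma)P+PUP+\mathcal E,\qquad\mathbb E\|\mathcal E\|_2^2=o(M\omega^2).\tag{18}$$

*Proof.* A Gaussian conditioned on an interval obeys the Poincaré inequality with the Gaussian constant [13]. For a centred vector $X(U)$ this gives

$$\mathbb E\|X\|^2\le\frac n2\,\mathbb E|\nabla X|^2,\qquad|\nabla X|^2=\sum_b\|\partial_bX\|^2,\qquad\partial_b=\partial/\partial U_b .$$

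Applying the inequality also to the scalar $\|X\|^2$, we obtain $\mathbb E\|X\|^4\le5n^2\,\mathbb E|\nabla X|^4$. From $\partial_bR=-R|b\rangle\langle b|R$ we find

$$\partial_bh_a=-R_{ba}h_b,\qquad\partial_bF=h_bh_b^T,\qquad\partial_b\xi_a=-(1-\delta_{ab})R_{ab}^2/R_{aa}^2 .$$

*The vectors $h_a$.* By symmetry $\mathbb E\,PUR$ is diagonal in $x$. It maps the range of $Q$ to that of $P$, so it vanishes and $\mathbb Eh_a=e_a$. The Cauchy-Schwarz inequality gives

$$\mathbb E|\nabla h_a|^4\le\frac C{n^2}\,\mathbb E\sum_b|R_{ba}|^2\|h_b\|^4\le\frac C{n^4}\,\mathbb E\|h_a\|^4,$$

where in the last step we averaged over $a$. Hence $\mathbb E\|h_a-e_a\|^4\le Cn^{-2}(p^2+\mathbb E\|h_a-e_a\|^4)$. This proves the first claim and shows that $\mathbb E\|h_a\|^4\le Cp^2$.

*Fluctuations.* The variance of $F-PUP$ in the Hilbert-Schmidt norm is at most

$$\frac n2\sum_b\mathbb E\|h_bh_b^T-e_be_b^T\|_2^2\le CNp^2=\frac{2CMw^2}{n}.$$

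For the term $\Phi S\Phi^T=\sum_aS_ah_ah_a^T$ we have

$$\partial_b(\Phi S\Phi^T)=\sum_a(\partial_bS_a)h_ah_a^T-h_bg_b^T-g_bh_b^T,\qquad g_b=\Phi SR|b\rangle .$$

By (14), $|\partial_bS_a|\lesssim q|R_{ab}|^2$. The squared norm of the first term, summed over $b$, is therefore $\lesssim q^2\sum_a\|h_a\|^4$. Its mean is $\lesssim q^2Mp$. For the other two terms,

$$\sum_b\|h_b\|^2\|g_b\|^2\le\Big(\sum_b\|h_b\|^4\Big)^{1/2}\|\Phi SR\|\,\|\Phi SR\|_2 .$$

Since $\Phi$ has rank $M$, the mean of this expression is $\lesssim q^2M\sqrt p$. By (12), the variance of $\Phi S\Phi^T$ is $o(M\gamma^2)$.

*The mean.* By symmetry $\mathbb E(F+\Phi S\Phi^T)=\Sigma(z)P$ with a scalar $\Sigma$. We have $\partial_zF=-PUR^2UP=O(n^{-1/2})$, and the derivative of $\Phi S\Phi^T$ is $\lesssim q$. Therefore $\Sigma=n/(2E_k)+o(1)$ and $\Sigma'=o(1)$. By continuity there is a solution of

$$\tilde E=E_k+\mathrm{Re}\,\Sigma(\tilde E+i\omega).$$

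At $z=\tilde E+\omega\zeta$ it satisfies $E_k+\mathrm{Re}\,\Sigma(z)=\tilde E+o(\omega)$.

It remains to find $\mathrm{Im}\,\Sigma$. At real $z$ the matrices $F$ and $\Phi$ are real, so the same derivative bounds give

$$\mathrm{Im}\,\Sigma=p^{-1}\,\mathbb E\big[\|h_a\|^2\,\mathrm{Im}\,S_a\big]+o(\omega).$$

Since $\mathbb E|d_b+1/z|\le Cn^{-3/2}$, equation (17) shows that $\xi_a-\xi_*\to0$ in probability. By (14),

$$\mathrm{Im}\,S_a=-\pi(\mathrm{Re}\,\xi_a-U_a)^2\rho(\mathrm{Re}\,\xi_a)+o(\omega).\tag{19}$$

The first term divided by $\gamma$ is bounded and tends to $-1$ in probability. Also $\|h_a\|^2/p\to1$ in mean square. Thus $\mathrm{Im}\,\Sigma=-\gamma+o(\omega)$. ∎

We set $\tilde E_k=\tilde E$ and keep $z=\tilde E+\omega\zeta$ below, so that $\eta$ is of order $\omega$.

### Average over the deep configurations

**Lemma 3.** *Let $\bar G=\mathbb E_WG$ and $G_{\rm eff}=(\tilde E-i\gamma+PUP-z)^{-1}P$. Then $\mathbb E\|P\bar GP-G_{\rm eff}\|_1=o(M/\omega)$.*

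*Proof.* Write $G_{aa}=1/(V_a-\Xi_a)$. By the Schur formula, $\Xi_a$ and the vector $G|a\rangle/G_{aa}$ do not depend on $V_a$, and $\mathrm{Im}\,\Xi_a\ge\eta$. Let $G^a$ be the resolvent with $W_a$ set to zero. The average $\mathbb E_a$ over $W_a$ alone can be done exactly:

$$\mathbb E_a\,W_aG|a\rangle=s(U_a,\Xi_a)\,G^a|a\rangle,\qquad\mathbb E_a\,G|a\rangle=[1-r(U_a,\Xi_a)]\,G^a|a\rangle,\tag{20}$$

$$\mathbb E_a\,W_a^2\,\mathrm{Im}\,G_{aa}=-\mathrm{Im}\,s(U_a,\Xi_a).\tag{21}$$

We have $G^a=G$ when $a\notin D$, an event independent of $G^a$ with probability at least $1/2$. So the mean of a non-negative function of $G^a$ is at most twice the mean of the same function of $G$.

Symmetry, the Ward identity $\eta\,GG^\dagger=\mathrm{Im}\,G$, and equations (13) and (21) give

$$\mathbb E\|PG|a\rangle\|^2\le\frac p{\eta^2},\qquad\mathbb E\|WG|a\rangle\|^2=-\frac{\mathbb E\,\mathrm{Im}\,s(U_a,\Xi_a)}\eta\lesssim\frac q\eta .\tag{22}$$

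We first show that $\Xi_a$ is exponentially close to $\xi_a$. The second identity in (15) implies

$$G=R+\Phi^TG-RWG .\tag{23}$$

Its diagonal element obeys

$$|G_{aa}-R_{aa}|\le\|h_a\|\,\|PG|a\rangle\|+\|1_DR|a\rangle\|\,\|WG|a\rangle\| .$$

Since $D$ is independent of $U$, we have $\mathbb E\|1_DR|a\rangle\|^2\le Cq$. By (22) and (12),

$$\mathbb E|G^a_{aa}-R_{aa}|\lesssim\frac p\eta+\frac q{\sqrt\eta}\lesssim\sqrt p+\frac q{\sqrt\gamma}\lesssim\mu^{9/20}.$$

Now $\Xi_a-\xi_a=1/R_{aa}-1/G^a_{aa}$, and $|R_{aa}|$ is of order $1/n$. Therefore

$$\mathbb E\min(1,|\Xi_a-\xi_a|)\lesssim\mu^{9/20}.\tag{24}$$

By (20), $\mathbb E_a(W_a-S_a)G|a\rangle=\Delta_aG^a|a\rangle$, where

$$\Delta_a=s(U_a,\Xi_a)-S_a[1-r(U_a,\Xi_a)].$$

Equations (13) and (14) give $|\Delta_a|\lesssim q\min(1,|\Xi_a-\xi_a|)+q^2$. Together with (24) and (12) this yields

$$(\mathbb E|\Delta_a|^4)^{1/4}\lesssim\gamma\,\mu^{1/16}.\tag{25}$$

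We can now close the equation for $\bar G$. The first identity in (15) gives $(E_k+F-z)PGP+\Phi WGP=P$. We average it over $W$ and write

$$\mathbb E_W[WG]P=S\bar GP+Y,\qquad Y=\sum_a|a\rangle\,\mathbb E_W\big[\Delta_a\langle a|G^aP\big].$$

By (23), $\bar GP=\Phi^TP\bar GP-R\,\mathbb E_W[WG]P$. Inserting this and using (18), we obtain the exact equation

$$(\tilde E-i\gamma+PUP-z)P\bar GP=P-\mathcal EP\bar GP-\Phi Y+\Phi SR\,\mathbb E_W[WG]P .\tag{26}$$

Each of the last three terms has mean trace norm $o(M)$:

- For the first, $\|\mathcal EP\bar GP\|_1\le\sqrt M\|\mathcal E\|_2/\eta$, and Lemma 2 applies.
- For the second, the Hölder inequality with Lemma 2, (22) and (25) gives
$$\mathbb E\|\Phi Y\|_1\le\sum_a\mathbb E\,\|h_a\|\,|\Delta_a|\,\|PG^a|a\rangle\|\lesssim Np\,\gamma\mu^{1/16}/\eta=o(M).$$
- For the third, (20) and (22) give $\mathbb E\|\mathbb E_W[WG]P\|_2\lesssim q\sqrt M/\eta$. Its mean trace norm is thus $\lesssim Mq^2/\eta\lesssim M\mu^{9/10}$.

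Multiplying (26) by $G_{\rm eff}$, whose norm is at most $1/\eta$, completes the proof. ∎

The $W_a$ are independent and centred, so $\mathbb E\|PWP\|_2^2=Mp\,\mathbb EW_a^2=o(Mw^2)$. In the estimates that follow we may therefore replace $PUP$ by $K=PVP$.

### Moments of the projected potential

We count Wick pairings as is usual for projected random potentials [14]. The resulting Chebyshev structure is that of correlated semicircular variables [15].

The matrix elements $\langle y|V|y'\rangle$ between polarized states depend only on $y\oplus y'$. For different values of $y\oplus y'$ they are independent Gaussians of variance $n/2N$.

Fix a spin $i$. Let $k'=k+1$ if $x_i=0$ and $k'=k-1$ if $x_i=1$, and let $w'$ be the width of the level $k'$. Put $P'=\sigma_i^zP_{k'}\sigma_i^z$ and $K'=P'VP'$. The projectors $P$ and $P'$ correspond to two spheres $\mathcal S$ and $\mathcal S'$ of labels $y$, both containing $x$. Counting their common points gives

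$$\frac n{2N}|\mathcal S\cap\mathcal S'|=(\lambda+o(1))\,ww' .$$

The moment $\mathbb E\langle x|K^jK'^{\,j'}|x\rangle$ is a sum over pairings of the steps of a closed walk, in which paired steps have equal increments. The walk is determined by the points reached at the first step of each pair. Each such point has $O(M)$ possible values, and each pair carries the factor $n/2N=w^2/M$.

*Crossing pairings are negligible.* Choose these points independently and uniformly on their spheres. Until the first crossing, closing a pair simply retraces a step. The open pairs then form a chain $x=y_0,y_1,\dots,y_l$, and the walk is at $y_l$.

At the first crossing the walk moves to $y_l\oplus u$, where $u=y_{c-1}\oplus y_c$ with $c<l$. The point $y_l$ is independent of $u$. With probability tending to one, $|u|=n(1-m^2)/2+o(n)$ and $|y_l\oplus u|-|y_l|=m|u|+o(n)$. But the walk must stay on $\mathcal S\cup\mathcal S'$, where this difference is $O(1)$. Only a vanishing fraction of the choices is allowed.

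*Non-crossing pairings.* Suppose that $l$ pairs connect $K^j$ to $K'^{\,j'}$. The corresponding points $y_1,\dots,y_l$ lie in $\mathcal S\cap\mathcal S'$, and each gives the factor $\lambda ww'$. Every other pair gives $w^2$ or $w'^2$. The number of such pairings is $c_{jl}c_{j'l}$, where $c_{jl}$ counts the non-negative simple walks of $j$ steps from $0$ to $l$.

The $c_{jl}$ are the coefficients of $X^j$ in the Chebyshev polynomials of the second kind, taken at $X/2$. The Gegenbauer expansion of $e^{iuX}$ then gives $\sum_jc_{jl}(iu)^j/j!=i^lf_l(u)$. The moments are bounded by $(j+j'-1)!!\,(Cw)^{j+j'}$, so the exponential series can be summed term by term. Uniformly for bounded $wt$,

$$\mathbb E\langle x|e^{iKt}e^{-iK't}|x\rangle=\sum_l\lambda^lf_l(wt)f_l(w't)+o(1).\tag{27}$$

The case $j'=0$ shows that the averaged spectral measure of $K/w$ tends to the semicircle law, whose Fourier transform is $f_0$.

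The same counting applies to $\langle x|K^j\sigma_i^xK^{j'}|x\rangle$. Here $\sigma_i^x$ is evaluated at $y_l$. This point is $x$ for $l=0$, and it is uniform on $\mathcal S$ for $l\ge1$. Since $\sum_lf_l^2=1$, we get

$$\mathbb E\langle x|e^{iKt}\sigma_i^xe^{-iKt}|x\rangle=m+[(-1)^{x_i}-m]\,f_0(wt)^2+o(1).\tag{28}$$

### Evolution of the wave function: proof of Theorem 1

By symmetry $\mathbb E\langle x|G|x\rangle=M^{-1}\mathbb E\,\mathrm{Tr}\,P\bar GP$. Pass to a subsequence on which $w/\omega$ converges. By Lemma 3 and the semicircle law, the Stieltjes transform of the averaged spectral measure of $(H-\tilde E)/\omega$ in the state $|x\rangle$ converges. The limit corresponds to the convolution of a semicircle of radius $2w/\omega$ with a Lorentzian of half-width $\gamma/\omega$. The measures therefore converge weakly, and their Fourier transforms converge locally uniformly. This is (3).

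For (4) and (5) it suffices to prove the corresponding statements for the resolvent at each fixed $\zeta$, for the following reason. Complex conjugation extends them to $\bar\zeta$. Linear combinations of the functions $1/(u-\zeta)$ with non-real $\zeta$ are dense among continuous functions vanishing at infinity. Finally, the spectral measures are tight by the weak convergence just proved. This allows us to pass to $e^{-iu\omega t}$, uniformly in $\omega t\le L$.

*Band regime.* The matrix $G_{\rm eff}$ depends only on $U$. The Ward identity gives

$$\mathbb E_W\|(G-G_{\rm eff})P\|_2^2=\eta^{-1}\mathrm{Im}\,\mathrm{Tr}\,P\bar GP+\|G_{\rm eff}\|_2^2-2\,\mathrm{Re}\,\mathrm{Tr}\,G_{\rm eff}^\dagger\bar G .$$

We have $\mathrm{Im}\,\mathrm{Tr}\,G_{\rm eff}=(\eta+\gamma)\|G_{\rm eff}\|_2^2$ and $\gamma=o(\eta)$. By Lemma 3 the mean of the right side is $o(M/\eta^2)$. By symmetry every $x$ contributes equally. This proves (4).

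*Leaking regime.* Now $\mathbb E\langle x|G|x\rangle=g+o(1/\eta)$, where $g=1/(\tilde E-i\gamma-z)$. The Ward identity gives

$$\mathbb E\|(G-g)|x\rangle\|^2=\frac\gamma\eta|g|^2+o(\eta^{-2}).\tag{29}$$

We show that the set $A$ alone accounts for this weight.

The first step is to prove that $\mathrm{Im}\,\Xi_a/\eta\to1$ in probability. We use the matrix Chernoff inequality [12]. For independent positive $N\times N$ matrices of norm at most $\ell$, whose sum has a mean of norm at most $\nu$, it gives

$$\mathrm{Prob}\Big(\Big\|\sum X_a\Big\|\ge j\ell\Big)\le N\Big(\frac{e\nu}{j\ell}\Big)^j\qquad(j\ell\ge e\nu).$$

At fixed $U$ take $X_a=1_{a\in D}(R-d)|a\rangle\langle a|(R-d)^\dagger$. By Lemma 1 we may take $\ell=Cn^{-3}$ and $\nu=Cq$. Choosing a large constant $j$, we get $\|(R-d)1_D\|\le Cn^{-3/2}$ outside an event of probability $e^{-C'n}$, with $C'$ as large as we wish. Because $d$ is diagonal, the same bound holds for $1_{D^c}R1_D$.

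Equations (19), (22) and (25) give $N^{-1}\mathbb E\|WG\|_2^2\le C\gamma/\eta\le C$. Multiplying (23) by $1_{D^c}$, we obtain

$$(1-q)\,\mathbb E\|(G^a-R)|a\rangle\|^2=\frac1N\,\mathbb E\|1_{D^c}(G-R)\|_2^2\le\frac{Cp}{\eta^2}+\frac C{n^3}=o(n^{-2}).$$

This is where we need $\gamma\gg\sqrt n\,w$. Together with (17), it shows that $G^a|a\rangle=d_a|a\rangle+o(1/n)$ in probability. Hence

$$\mathrm{Im}\,\Xi_a=\eta\,\frac{\|G^a|a\rangle\|^2}{|G^a_{aa}|^2}=\eta(1+o(1))\quad\text{in probability}.$$

By (24) we also have $\Xi_a-\xi_*\to0$ in probability. So there is a sequence $\delta_n\to0$ for which the event

$$\mathcal R_a=\{|\Xi_a-\xi_*|\le\delta_n,\ \ \mathrm{Im}\,\Xi_a\le(1+\delta_n)\eta,\ \ |U_a|\le\delta_nn\}$$

has probability tending to one. This event does not depend on $W_a$. Put $\psi_a=\langle a|G^a|x\rangle$. On $\mathcal R_a$,

$$\mathbb E_a\big[1_{a\in A}|\langle a|G|x\rangle|^2\big]=|\psi_a|^2\,|U_a-\Xi_a|^2\int_{|v-\xi_*|\le\Gamma/2}\frac{\rho(v)\,dv}{|v-\Xi_a|^2}\ge(1-o(1))\frac\gamma\eta|\psi_a|^2 .$$

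By symmetry $\mathbb E|\psi_a|^2\le2/(N\eta^2)$. By symmetry and (20), $\mathbb E\psi_a=\langle a|x\rangle(g+o(1/\eta))$. The Cauchy-Schwarz inequality shows that the last relation survives the restriction to $\mathcal R_a$. Therefore

$$\mathbb E\big[1_{\mathcal R_a}|\psi_a|^2\big]\ge\big|\mathbb E\,1_{\mathcal R_a}\psi_a\big|^2\ge\frac{|g|^2-o(\eta^{-2})}N .$$

Summing over $a$ gives $\mathbb E\|1_AG|x\rangle\|^2\ge(\gamma/\eta)|g|^2-o(\eta^{-2})$. Since $\mathbb E\|1_A|x\rangle\|^2\le q$, comparison with (29) yields

$$\mathbb E\|1_{A^c}(G-g)|x\rangle\|^2=o(\eta^{-2}).$$

The function $g$ is the Stieltjes transform of the Lorentzian, so this proves (5). ∎

### Spin correlators: proof of Theorem 2

The ratios $w_\pm/w$ and $\gamma_\pm/\gamma$ tend to finite non-zero limits. The levels $k\pm1$ are therefore in the same regime as the level $k$ and have the same time scale. The state $\sigma_i^z|x\rangle$ is a polarized product state. It belongs to the level $k\pm1$ for a fraction $(1\pm m)/2$ of the spins.

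In the band regime we apply (4) to $|x\rangle$ and to $\sigma_i^z|x\rangle$. Because $\sigma_i^z$ commutes with $V$, equation (27) gives (7). Equation (28) gives (6) and the conservation of the magnetization.

In the leaking regime, (5) gives

$$e^{-iHt}|x\rangle=e^{-i\tilde E_kt-\gamma t}|x\rangle+\chi(t)+o(1)$$

in mean square, where $\chi(t)=1_Ae^{-iHt}|x\rangle$. The overlap of $\chi$ with any given polarized state vanishes in the limit, because that state has mean weight at most $q$ on $A$. The values of $\xi_*$ for adjacent levels differ by $2\Gamma+o(1)$, so their sets $A$ are disjoint. Only the coherent parts contribute to $C^z$, which gives the second formula in (8).

For $C^x$ and the magnetization we also need $\langle\chi|B|\chi\rangle$, where $B=n^{-1}\sum_i(\pm\sigma_i^x)$ with fixed signs. The probability that some configuration has $j$ neighbours in $D$ is at most $N(nq)^j$. This tends to zero for a large constant $j$. Thus $\|1_AB1_A\|\le j/n$ with probability tending to one, and again only the coherent part contributes. ∎

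### Gibbs state: proof of Theorem 3

We use one result of Manai and Warzel ([9], Theorem 1.10). In our normalization it states that under (10), almost surely,

$$\mathrm{Tr}\,e^{-\beta H}=(2\cosh\beta\Gamma)^n\exp\Big[\frac\beta{2\Gamma m}+o(1)\Big],\qquad m=\tanh\beta\Gamma .\tag{30}$$

Put $\epsilon=\Gamma m$, so that $\ln\cosh\beta\Gamma=\beta\epsilon-\phi(m)$. If $\epsilon\le\sqrt{\ln2}$, condition (10) with $u=\epsilon$ gives $\phi<\epsilon^2$. If $\epsilon>\sqrt{\ln2}$, the same inequality follows from $\phi\le\ln2$. Hence all the levels with $|n-2k-nm|\le n^{2/3}$ are in the band regime. Theorems 1 and 2 hold along every sequence of such levels, and therefore uniformly in them. Sums over $k$ below run over these levels.

Let $\pi_k=M_ke^{-\beta E_k}/(2\cosh\beta\Gamma)^n$ be the binomial weights of the free paramagnet. Let $\Pi_k$ be the spectral projector of $H$ onto $|E-\tilde E_k|\le1/n$. These intervals are disjoint. The tightness on the scale $\omega$ proved above gives $\mathbb E\,\mathrm{Tr}\,P_k(1-\Pi_k)=o(M_k)$.

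Since $\tilde E_k=E_k-1/(2\Gamma m)+o(1)$, equation (30) implies

$$\varrho\,\Pi_k\ge(1-o(1))\,\frac{\pi_k}{M_k}\,\Pi_kP_k\Pi_k .$$

The traces of the right sides add up to $1-o(1)$ in probability, while those of the left sides add up to at most one. Also $\|\Pi_kP_k\Pi_k-P_k\|_1\le2[M_k\mathrm{Tr}\,P_k(1-\Pi_k)]^{1/2}$. It follows that

$$\sum_k\mathbb E\Big\|\varrho\,\Pi_k-\frac{\pi_k}{M_k}P_k\Big\|_1\to0,\qquad\sum_k\mathbb E\,\mathrm{Tr}\,\varrho\,\Pi_k\to1 .\tag{31}$$

Put $B_i=\sigma_i^x-m$ and $c_k(t)=n^{-1}\sum_i\mathrm{Re}\,\mathbb E\,\mathrm{Tr}\,\varrho\,\Pi_kB_i(t)B_i$. Let $\bar c_k(\tau)$ be its time average, defined as for $\bar C$. By (31), $\bar C=m^2+\sum_k\bar c_k+o(1)$.

By (31) and Theorem 2, for $t\le L/w_k$,

$$c_k(t)=\pi_k(1-m^2)f_0(w_kt)^2,$$

with errors whose sum over $k$ is $o(1)$. Furthermore, $c_k(t)$ is a sum of terms $\cos\nu t$ with positive coefficients, and the time average of $\cos\nu t$ is $1/(1+\nu^2\tau^2)$. So $\bar c_k(\tau)$ is non-negative and non-increasing.

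Fix a large $L$ and divide the levels into three groups.

- The levels with $w_k\tau\le1/L$ contribute $\pi_k(1-m^2)[1-O(L^{-2})]$ each.
- The levels with $w_k\tau\ge L$ contribute at most $\bar c_k(L/w_k)$, which is $O(\pi_k/L)$ because $f_0^2$ is integrable.
- The remaining levels are bounded in number, and their total weight is $O(n^{-1/2})$.

Letting $n\to\infty$ and then $L\to\infty$, we find

$$\bar C(\tau)=m^2+(1-m^2)\sum_{k:\,w_k\tau<1}\pi_k+o(1).$$

Under the weights $\pi_k$, the magnetization $1-2k/n$ is asymptotically Gaussian, with mean $m$ and variance $1/(n\cosh^2\beta\Gamma)$. Since $\phi'(m)=\beta\Gamma$, the quantity $\ln(1/w_k)$ is asymptotically Gaussian with mean $n\phi(m)/2$ and standard deviation $\beta\Gamma\sqrt n/(2\cosh\beta\Gamma)$. This is (11). ∎
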